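\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\qed}{\hfill\rule{6pt}{10pt}\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof:}\ }
\newcommand{\avg}{\tfrac12(\sigma+\sigma')}

\begin{document}
\title{Trail Expansions for Class C Network Models:\\
an Elementary Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quantum particle which scatters at the nodes of a directed graph
and undergoes a random SU(2) rotation on each edge. A theorem of Cardy
expresses the mean Green function and the mean conductance as sums over
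classical trails, weighted by minors of the $S$-matrices. We show that this
theorem is false in its stated generality: for a network with one $4\to4$
node it predicts a mean conductance of $12/27$, and the true value is $11/27$.
We give a short proof, without supersymmetry, of a corrected theorem valid on
every graph. It differs from the original by an explicit extra term in the
weight of a node. This term vanishes at nodes with at most three incoming
edges, so that for them we obtain Cardy's formula unchanged. Whenever it does
not vanish, the original formula fails on some graph containing the node.
\end{abstract}

\section{Introduction}

The network model of Chalker and Coddington \cite{CC} represents a particle
in a disordered medium by a wave which travels along the directed edges of a
graph, picks up a random phase on each, and scatters at the nodes. When the
phases are replaced by SU(2) matrices, the model belongs to class C of Altland
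and Zirnbauer \cite{AZ}, and on a suitable square lattice it describes the spin
quantum Hall transition. Gruzberg, Ludwig and Read \cite{GLR} found, by means
of a supersymmetric transfer matrix, that its mean density of states and mean
conductance can be read off from the hulls of classical percolation.

Beamond, Cardy and Chalker \cite{BCC} extended this correspondence to all
graphs whose nodes have $N=2$ incoming and outgoing edges. They first showed
that one need only keep Feynman paths which use each edge twice or not at all.
They then averaged separately the eighteen ways in which such a path can visit
a node four times. Mirlin, Evers and Mildenberger \cite{MEM} carried this
method over to products of Green functions. For arbitrary $N$, Cardy
\cite{Cardy} used a supersymmetric path integral to derive a sum over trails,
with weights built from minors of the $S$-matrices. This is the content of his
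Theorems 1 and 2. The later accounts \cite{Review,Zhou} follow the same route.

Our aim is a simpler proof of these theorems. They cannot, however, be proved
as stated, because \emph{both are false for $N=4$}. Section~V gives a
counterexample whose conductance is computed in a few lines, independently of
our general argument. We know of no earlier correction. What we prove instead is
that the trail expansion holds on every graph once an explicit term is added to
the weight of each node. We also show that this term vanishes for $N\le3$, and
that it cannot be dropped at any node where it is non-zero. Applications to
lattices of $2\to2$ nodes are therefore unaffected.

The idea is as follows. We keep, and reprove, the first step of \cite{BCC}.
When an edge is used twice, the average forces the two passages to carry
opposite spins. The steps made with spin 1 then form a permutation $\sigma$ of
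the edges used, and those made with spin 2 form another, $\sigma'$. The sum over
all paths with given $\sigma$ and $\sigma'$ comes from one determinant,
evaluated at the matrix $\avg$. Cardy's formula is the result of replacing this
matrix by $\sigma$. For $N=2$ the replacement is exact because the determinant
is affine in the block belonging to each node, and this remark takes the place
of the eighteen cases. For $N=3$ there is also a quadratic term, which
orthogonality removes. Up to this point only elementary linear algebra is
needed. For larger $N$ we use in addition the orthogonality relations for the
symmetric group.

In Sec.~II we fix the notation and state the results. The average over the
disorder is performed in Sec.~III, and in Sec.~IV it is converted into a sum over
trails, which proves Theorems 1--3. Section~V contains the counterexample and
the proof of Theorem 4. The two SU(2) averages which we need are in the
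Appendix.

\section{The model and its observables.}

Let $\mathcal G$ be a finite directed graph in which each node has as many
incoming as outgoing edges. This number $N$ may vary from node to node. Each
node carries a fixed matrix in O$(N)$. We assemble these into one orthogonal
matrix $S$ indexed by the edges: $S_{ij}$ is the amplitude for passing from $j$
to $i$, and is zero unless $j$ enters the node which $i$ leaves. It acts
trivially on the two spin components.

As in \cite{BCC,Review}, the particle is observed at the midpoints of the edges.
The first and second halves of an edge $e$ carry matrices $W_e$ and $V_e$, all
independent and Haar distributed on SU(2). The total rotations $U_e=V_eW_e$ are
then also independent and Haar distributed. An overline denotes the average, and
$U$, $V$, $W$ denote the corresponding block-diagonal matrices. The evolution
operator is $\mathcal U=WSV$, and the Green function is the $2\times2$ matrix
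\begin{equation}
G(e_2,e_1;z)=\langle e_2|(1-z\,\mathcal U)^{-1}|e_1\rangle .
\end{equation}
Since $V\mathcal UV^{-1}=US$, we may use $US$ in place of $\mathcal U$ when
computing $\Tr G(e,e;z)$.\footnote{The point of observation matters only for
the off-diagonal statement in Theorem 1, which needs the gauge invariance of the
midpoint convention. For one node with two loops, the mean of
$\langle2|(1-zUS)^{-1}|1\rangle$ contains the term $-\frac12z^2S_{22}S_{21}$.}

An open graph is obtained by cutting some edges, each of which becomes an
incoming and an outgoing lead. For $0\le z<1$, let $t(z)$ be the amplitude for
transmission from a lead $e_{\rm in}$ to a lead $e_{\rm out}$ when each uncut
edge $x$ carries $zU_x$. Explicitly, with the label $0$ standing for the set of
uncut edges,
\begin{equation}\label{t}
t(z)=S_{{\rm out},{\rm in}}
+S_{{\rm out},0}\,(1-zU_0S_{00})^{-1}zU_0\,S_{0,{\rm in}} .
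\end{equation}
The point conductance is $g=\Tr t^\dagger t$, where $t=\lim_{z\uparrow1}t(z)$.
We shall see that the limit always exists. Rotations on the leads do not affect
$g$, and the Landauer conductance between larger contacts is a sum of point
conductances.

A \emph{trail} $\tau$ is a directed path which repeats no edge, and $|\tau|$ is
its number of edges. A closed trail is \emph{rooted} at its first edge. If
$\tau$ passes $p$ times through a node, it defines there a bijection
$\pi:J\to I$ from a set $J$ of $p$ incoming edges to a set $I$ of $p$ outgoing
edges.

Fix an ordering of the edges. We identify any bijection $\sigma:J\to I$ between
sets of edges with the $I\times J$ matrix having ones in the positions
$(\sigma(j),j)$ and zeros elsewhere, and we put
\begin{equation}
a(\sigma)=\sgn\sigma\prod_{j\in J}S_{\sigma(j),j},
\qquad\text{so that}\qquad \sum_\sigma a(\sigma)=\det S_{I,J}.
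\end{equation}
The weight assigned to a node in \cite{Cardy} is
\begin{equation}\label{Omega}
\Omega(\pi)=a(\pi)\det S_{I,J}.
\end{equation}
To write the correction, let $m_k(M)$ be the sum of the principal $k\times k$
minors of $M$, and set
\begin{gather}
h(M)=\frac1{p!}\sum_{k=1}^{p-1}\binom{p-2}{k-1}m_k(M),\label{h}\\
\delta\Omega(\pi)=\sum_{\sigma,\sigma':J\to I}a(\sigma)a(\sigma')
\Big[h\big(\tfrac12\pi^{-1}(\sigma+\sigma')\big)-h(\pi^{-1}\sigma)\Big].
\label{delta}
\end{gather}
Like $\Omega(\pi)$, this depends only on $\pi$ and the submatrix $S_{I,J}$. The
weight $w_\tau$ of a trail is the product of $\Omega(\pi)+\delta\Omega(\pi)$ over
the nodes through which it passes.

\head{Theorem 1.}{\it On any closed graph, $\overline{G(e_2,e_1;z)}=0$ for
$e_1\ne e_2$ and $|z|\neq1$, and
\begin{equation}\label{main}
\Tr\overline{G(e,e;z)}=
\begin{cases}
2-\sum_\tau w_\tau\,z^{2|\tau|},&|z|<1,\\[2pt]
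\sum_\tau w_\tau\,z^{-2|\tau|},&|z|>1,
\end{cases}
\end{equation}
where $\tau$ runs over the closed trails rooted at $e$.}

\head{Theorem 2.}{\it On any open graph, $\bar g=2\sum_\tau w_\tau$, where
$\tau$ runs over the trails from $e_{\rm in}$ to $e_{\rm out}$.}

\medskip
Theorems 1 and 2 of \cite{Cardy} are these statements with $\delta\Omega$
omitted. The next two results say when the omission is allowed.

\head{Theorem 3.}{\it The correction $\delta\Omega$ vanishes if $p\le2$, and
also if $p=N=3$. Hence Theorems 1 and 2 hold with the weights (\ref{Omega})
whenever all nodes have $N\le3$.}

\head{Theorem 4.}{\it (a) With the weights (\ref{Omega}), Theorems 1 and 2 both
fail for a certain node with $N=4$. (b) Any node at which $\delta\Omega$ is not
identically zero can be completed, using only nodes with $N=1$, to a closed
graph on which (\ref{main}) fails with the weights (\ref{Omega}).}

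\medskip
Ref.~\cite{Cardy} also studies the normalisation and positivity of $\Omega$,
regarded as the weight of a growing walk. We make no corresponding claims for
$\Omega+\delta\Omega$.

\section{Feynman path representation.}

Let $\mathcal G$ be closed. Give each edge $x$ its own variable $z_x$, put
$Z=\mathrm{diag}(z_x)$, and define
\begin{equation}
\Gamma_e=\Tr\overline{\langle e|(1-ZUS)^{-1}|e\rangle}.
\end{equation}
As $US$ is unitary, $\Gamma_e$ is analytic when all $|z_x|<1$. It is therefore
enough to compute it for small real $z_x$. There we have the absolutely
convergent expansion
\begin{equation}\label{paths}
\Gamma_e=2+\sum_{m\ge1}\ \sum_{x_1,\dots,x_{m-1}}
\overline{\Tr U_{x_m}\cdots U_{x_1}}\ \prod_{k=1}^m z_{x_k}S_{x_k,x_{k-1}},
\qquad x_0=x_m=e .
\end{equation}
The first lemma and its proof are due to Beamond et al \cite{BCC}.

\head{Lemma 1.}{\it In every monomial of $\Gamma_e$, each $z_x$ has degree $0$
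or $2$.}

\pf Write the total amplitude of the paths from $x$ to their first return to $x$
as $z_xU_xR_x$. The matrix $R_x$ involves neither $z_x$ nor $U_x$. It is a real
linear combination of SU(2) matrices, so it is a number $|R_x|\ge0$ times an
SU(2) matrix (see the Appendix). The latter can be absorbed into $U_x$ by
invariance of the Haar measure. Cutting each path at its returns to $x$ and using
(\ref{A1}), we find
\begin{equation}\label{return}
\Gamma_x=\sum_{q\ge0}\Tr\overline{(z_xU_xR_x)^q}
=2-z_x^2\,\overline{|R_x|^2}.
\end{equation}
Now let $\Phi=\sum_{m\ge1}m^{-1}\overline{\Tr(ZUS)^m}$, with the trace taken over
edges as well as spins. Then $z_x\,\partial\Phi/\partial z_x=\Gamma_x-2$ for every
$x$. By (\ref{return}), each monomial of $\Phi$ has degree $0$ or $2$ in each
$z_x$. The same is then true of $\Gamma_e=2+z_e\,\partial\Phi/\partial z_e$. \qed

\subsection*{Quenched average of the remaining paths.}

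For a square matrix $M$, put
\begin{equation}
\kappa(M)=-\frac{d}{du}\det(1-uM)\Big|_{u=1}.
\end{equation}
If $M$ is a permutation with cycle lengths $\ell_1,\ell_2,\dots$, the determinant
is $\prod_i(1-u^{\ell_i})$. Thus on permutations of $L$ objects, $\kappa/L$
equals $1$ for a single cycle and $0$ otherwise.

\head{Lemma 2.}{\it Let $K$ be a set of $L$ edges containing $e$. The
coefficient of $\prod_{x\in K}z_x^2$ in $\Gamma_e$ is
\begin{equation}\label{pair}
-\frac1L\sum_{\sigma,\sigma'}a(\sigma)a(\sigma')\,\kappa\big(\avg\big),
\end{equation}
where $\sigma$ and $\sigma'$ run over the permutations of $K$.}

\pf The relevant paths in (\ref{paths}) have $m=2L$ and use each edge of $K$
twice. Write the trace as the sum of $\prod_k(U_{x_k})_{s_k,s_{k-1}}$ over spins
$s_k\in\{1,2\}$ with $s_0=s_m$. By (\ref{A2}), a term has non-zero mean only if
the two passages along each edge enter with opposite spins and leave with
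opposite spins. The edge then contributes $\frac12$ if both spins are kept, and
$-\frac12$ if both are flipped.

In such a term the pairs $(x_k,s_k)$ run once through $K\times\{1,2\}$, and so do
the pairs $(x_k,s_{k-1})$. The two stages of a step,
\[
(x_{k-1},s_{k-1})\ \longmapsto\ (x_k,s_{k-1})\ \longmapsto\ (x_k,s_k),
\]
therefore define two permutations of $K\times\{1,2\}$. The first preserves the
spin, so it has the form $P=\sigma\oplus\sigma'$. The second, $F$, flips the spin
on some subset of the edges. Their product $FP$ is a single cycle. Conversely,
each triple $(\sigma,\sigma',F)$ for which $FP$ is a single cycle comes from
exactly two terms, one for each value of $s_0$.

The edges contribute $2^{-L}\sgn F$ in all. A cycle of length $2L$ is odd, so
$\sgn F=-\sgn\sigma\,\sgn\sigma'$. The required coefficient is therefore
\begin{equation}\label{flips}
-2\sum_{\sigma,\sigma'}a(\sigma)a(\sigma')\;
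2^{-L}\sum_F\frac{\kappa(FP)}{2L},
\end{equation}
where $F$ now runs over all $2^L$ choices of flips.

Changing the choice on one edge changes $F$ by a matrix of rank one, and a
determinant is affine along any direction of rank one. We may thus take the
average over $F$ inside $\det(1-uFP)$, one edge at a time. In $L\times L$ blocks,
the average of $F$ is $\frac12\binom11(1\ \ 1)$. The identity
$\det(1-XY)=\det(1-YX)$ then gives
\begin{equation}\label{best}
2^{-L}\sum_F\det(1-uFP)=\det\big(1-\tfrac u2(\sigma+\sigma')\big).
\end{equation}
Differentiating at $u=1$ turns (\ref{flips}) into (\ref{pair}). \qed

The sum over $F$ counts the Euler circuits of the directed graph with arcs
$x\to\sigma(x)$ and $x\to\sigma'(x)$. That this number is given by a determinant
is classical: it is the BEST theorem \cite{BEST} combined with the matrix-tree
theorem. Determinants are summed over local choices in a similar way in the
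proof of a related formula of Lauri and of Macris and Pul\'e, for which see
\cite{Traldi}.

\section{Decomposition of the nodes.}

Fix a node, a set $J$ of $p$ incoming edges and a set $I$ of $p$ outgoing edges.
In the following proposition, $\sigma$, $\sigma'$ and $\pi$ run over the
bijections $J\to I$.

\head{Proposition 1.}{\it If $f(M)$ is a linear combination of minors of the
$I\times J$ matrix $M$, including the empty minor $1$, then}
\begin{equation}\label{node}
\sum_{\sigma,\sigma'}a(\sigma)a(\sigma')\,f\big(\avg\big)
=\sum_\pi\big(\Omega(\pi)+\delta\Omega(\pi)\big)f(\pi).
\end{equation}

\pf We prove Theorem 3 at the same time. Define
\begin{equation}\label{D}
D(f)=\sum_{\sigma,\sigma'}a(\sigma)a(\sigma')
\Big[f\big(\avg\big)-\tfrac12f(\sigma)-\tfrac12f(\sigma')\Big].
\end{equation}
Since $\sum_{\sigma'}a(\sigma')=\det S_{I,J}$, the left side of (\ref{node}) is
$\sum_\pi\Omega(\pi)f(\pi)+D(f)$. Also $\delta\Omega(\pi)=D(h_\pi)$, where
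$h_\pi(M)=h(\pi^{-1}M)$ is itself a linear combination of minors of $M$. So we
must show that
\begin{equation}\label{goal}
D(f)=\sum_\pi D(h_\pi)f(\pi).
\end{equation}
In particular, if $D$ vanishes on all minors, then (\ref{node}) holds and
$\delta\Omega=0$.

Identify $I$ and $J$, in order, with $\{1,\dots,p\}$. Every matrix $M$ occurring
in (\ref{D}) has all row and column sums equal to $1$. It therefore fixes the
vector $(1,\dots,1)$ and preserves its orthogonal complement. In a fixed basis
adapted to this splitting, $M=1\oplus M_0$, with $M_0$ of size $p-1$. By the
Cauchy--Binet formula, $f(M)$ is then a linear combination of minors of $M_0$.

\subsubsection*{$p\le2$.}
Here $M_0$ has size at most one. So $f$ is affine on these matrices, and every
bracket in (\ref{D}) is zero.

\subsubsection*{$p=3$.}
Here $f$ is an affine function plus a multiple of $\det M_0=\det M$, so we need
only find $D(\det)$. If $\sigma^{-1}\sigma'$ is the identity or a transposition,
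the bracket in (\ref{D}) is zero. If it is a 3-cycle, the bracket is
$(\frac14-1)\sgn\sigma$. In that case $\sigma$ and $\sigma'$ together occupy the
six positions left empty by the third permutation $\pi$ of the same parity. Thus
$a(\sigma)a(\sigma')=\prod_jB_{\pi(j),j}$, where
$B_{ij}=\prod_{k\in J\setminus\{j\}}S_{ik}$. Each $\pi$ arises from two ordered
pairs, so
\begin{equation}\label{B}
D(\det)=-\tfrac32\det B .
\end{equation}
If $N=3$, the sum of each column of $B$ is the scalar product of two different
columns of $S$, which is zero. Hence $\det B=0$, a known property of $3\times3$
orthogonal matrices. This proves Theorem 3, and the Proposition for all
$N\le3$.

\subsubsection*{General $p$.}
This part is needed only at nodes with $N\ge4$, and we may assume $p\ge2$. For
$0\le k\le p-1$, let $\rho_k(M)=\Lambda^kM_0$ be the matrix of $k\times k$ minors
of $M_0$. It has size $d_k=\binom{p-1}k$ and is multiplicative in $M$. On
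permutations, the $\rho_k$ are the exterior powers of the standard
representation of the symmetric group, which are irreducible over $\mathbb C$
\cite[Prop.~3.12]{FH}. They are inequivalent, since for a transposition
$\Tr\rho_k/d_k=1-2k/(p-1)$. Schur's orthogonality relations therefore say that,
for arbitrary $d_k\times d_k$ matrices $X_k$ and each $l$,
\begin{equation}\label{schur}
\sum_\pi\Big[\frac1{p!}\sum_kd_k\Tr\big(\rho_k(\pi^{-1})X_k\big)\Big]
\rho_l(\pi)=X_l .
\end{equation}
We have $m_k(M)=\Tr\rho_k(M)+\Tr\rho_{k-1}(M)$, so Pascal's rule turns (\ref{h})
into
\[
h(M)=\frac1{p!}\sum_{k=0}^{p-1}d_k\Tr\rho_k(M).
\]
With $X_k=\rho_k(M)$, the bracket in (\ref{schur}) is thus $h_\pi(M)$. Since $f$
is a linear combination of entries of the $\rho_l$, it follows that
$f(M)=\sum_\pi h_\pi(M)f(\pi)$. Applying $D$ gives (\ref{goal}). \qed

For $p=3$, the function $h_\pi(M)$ is $\frac16\sgn\pi\,\det M$ plus an affine
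function. By (\ref{B}), the first correction which can occur is therefore
\begin{equation}\label{three}
\delta\Omega(\pi)=-\tfrac14\sgn\pi\,\det B\qquad(p=3).
\end{equation}

\subsection*{Proof of Theorems 1 and 2.}

Fix $K$ as in Lemma 2. Let $J_n$ and $I_n$ be the sets of edges of $K$ which
enter and leave the node $n$. Call a permutation of $K$ \emph{admissible} if it
maps each $J_n$ onto $I_n$. Only admissible permutations contribute to
(\ref{pair}). Each consists of independently chosen bijections
$\sigma_n:J_n\to I_n$, which form the blocks of its matrix. Because
$\sigma^{-1}\sigma'$ preserves every $J_n$, its sign factorises, and
\[
a(\sigma)a(\sigma')=\prod_na(\sigma_n)a(\sigma_n').
\]
As a function of one block, with the others fixed, $\kappa$ is a linear
combination of minors of that block, by the Laplace expansion. We may therefore
apply Proposition 1 in turn at each node which $K$ meets. This changes
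(\ref{pair}) into
\[
-\sum_{\pi\ {\rm admissible}}\frac{\kappa(\pi)}L
\prod_n\big(\Omega(\pi_n)+\delta\Omega(\pi_n)\big).
\]
The factor $\kappa(\pi)/L$ selects the single cycles. The admissible single
cycles are just the closed trails rooted at $e$ with edge set $K$. Summing over
$K$ and using Lemma 1, we obtain
\begin{equation}\label{multi}
\Gamma_e=2-\sum_\tau w_\tau\prod_{x\in\tau}z_x^2 .
\end{equation}
Setting all $z_x=z$ gives (\ref{main}) for $|z|<1$. The case $|z|>1$ follows
because the weights are real and unitarity gives
$G(e,e;z)+G(e,e;1/z^*)^\dagger=1$. Finally, changing the signs of both $V_{e_1}$
and $W_{e_1}$ preserves the measure, and reverses the sign of $G(e_2,e_1;z)$ when
$e_2\ne e_1$. Its mean is therefore zero, and Theorem 1 is proved. \qed

For Theorem 2 we close up the graph, as in \cite{BCC}. Join $e_{\rm out}$ to
$e_{\rm in}$ to form an edge $e$, and join the other leads in pairs in any way.
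Put $z_x=0$ on the new edges other than $e$, and $z_x=z$ on the uncut edges. Then
$R_e=t(z)$. Comparing (\ref{return}) with (\ref{multi}) gives
\begin{equation}\label{open}
\overline{\Tr t(z)^\dagger t(z)}=2\sum_\tau w_\tau\,z^{2\ell(\tau)},
\end{equation}
where $\tau$ runs over the trails from $e_{\rm in}$ to $e_{\rm out}$, and
$\ell(\tau)$ counts their uncut edges. This holds for small real $z$, and hence
for $0\le z<1$ by analyticity.

It remains to let $z\uparrow1$. Given a spinor $v$, let $\psi$ equal $v$ on $e$,
vanish on the other new edges, and solve $\psi_x=zU_x(S\psi)_x$ on the uncut
edges. Then $(S\psi)_e=t(z)v$, and $|(S\psi)_x|\ge|\psi_x|$ for all $x\ne e$.
Since $S$ preserves the norm, $|t(z)v|\le|v|$. So the rational function $t(z)$ is
bounded on $[0,1)$, uniformly in the disorder, and has a limit at $z=1$. Bounded
convergence in (\ref{open}) completes the proof of Theorem 2. \qed

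\section{Necessity of the correction.}

\subsection*{A counterexample with $N=4$.}

Take a single node with the orthogonal matrix
\begin{equation}\label{example}
S=s\begin{pmatrix}1&1&0&1\\1&-1&1&0\\0&1&1&-1\\1&0&-1&-1\end{pmatrix},
\qquad s=\frac1{\sqrt3}.
\end{equation}
For $k=2$ and $k=4$, join the outgoing channel $k$ to the incoming channel $k$ by
an edge. Leave channels 1 and 3 as leads, and consider transmission from 1 to 3.
(The two loops may be subdivided by nodes with $N=1$ and $S=1$ without changing
the conductance or the weights.)

Since $S_{31}=S_{24}=S_{42}=0$, the particle must enter one of the loops, go
round it some number of times, and leave. Hence
\[
t=s^2(Y_2-Y_4),\qquad Y_k=\sum_{q\ge0}(-s)^qU_k^{q+1},
\]
with $Y_2$ and $Y_4$ independent. By (\ref{A1}),
\[
\overline{Y_k}=\frac s2,\qquad
\overline{Y_k^\dagger Y_k}=\sum_{q,r\ge0}(-s)^{q+r}\,\overline{U^{q-r}}
=\frac1{1-s^2}-\frac{s^2}{1-s^2}=1,
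\]
both as multiples of the unit matrix. Therefore
\begin{equation}\label{true}
\bar g=2s^4\Big(2-2\cdot\frac{s^2}4\Big)=\frac{11}{27}.
\end{equation}

There are five trails from 1 to 3. The trails $(1,3)$, $(1,2,4,3)$ and
$(1,4,2,3)$ each use a vanishing element of $S$, so they have $\Omega=0$. The
trails $(1,k,3)$ with $k=2,4$ have
\[
\Omega=S_{k1}S_{3k}\,(S_{k1}S_{3k}-S_{kk}S_{31})=\tfrac19 .
\]
Theorem 2 of \cite{Cardy} thus predicts $\bar g=4/9=12/27$, which contradicts
(\ref{true}). What it misses is the interference between the two loops, which
survives because $\overline{Y_k}\ne0$. As a check on our result, (\ref{three})
gives $\delta\Omega=-1/108$ for each of the two longest trails, and this supplies
the missing $-1/27$.

To test Theorem 1, close all four channels of (\ref{example}) into loops.
Suppose that (\ref{main}) held at $e=1$ with the weights $\Omega$. Every closed
trail of length three has a step between 1 and 3 or between 2 and 4, so the
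coefficient of $z^6$ would be zero. We compute it from Lemma 2. For
$K=\{1,2,3\}$, only the identity, $(12)$ and $(23)$ have $a\ne0$. A pair of
these with a common fixed point gives $\kappa=0$, because $\avg$ then has the
eigenvalue $1$ at least twice. The two remaining ordered pairs have
$a(\sigma)a(\sigma')=1/27$. For them $\avg$ has eigenvalues $1,\pm\frac12$, so
$\kappa=\frac34$. Thus (\ref{pair}) equals $-1/54$. The sets $\{1,2,4\}$ and
$\{1,3,4\}$ give the same value, and the coefficient of $z^6$ is $-1/18$. This
proves Theorem 4(a). \qed

The gap in \cite{Cardy} is in the proof of its Proposition 1. There each
boson--fermion singlet $(b_1f_2-b_2f_1)/\sqrt2$ is replaced by $b_1f_2$, on the
grounds of gauge invariance. But the amplitude at a node is invariant under a
common rotation of all its channels, and not in general under independent
rotations. The replacement can therefore change it.

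\subsection*{General nodes.}

Suppose that $\delta\Omega(\pi)\ne0$ for some bijection $\pi:J\to I$ at a node,
with $|J|=p$. We use the notation of the proof of Proposition 1. For a bijection
$\gamma:I\to J$, join each outgoing channel $i\in I$ to the incoming channel
$\gamma(i)$ by a single edge. Join the other channels in pairs by chains of $p+1$
edges, through nodes with $N=1$.

Let $e$ be one of the $p$ single edges. A closed trail of length $p$ must consist
of exactly these edges. By Proposition 1, omitting $\delta\Omega$ changes the
coefficient of $z^{2p}$ in (\ref{main}) by $D(f_\gamma)/p$, where
\[
f_\gamma(M)=\kappa(\gamma M)=\det\big(1-(\gamma M)_0\big)
=\sum_k(-1)^k\Tr\big(\rho_k(\gamma)\rho_k(M)\big).
\]
Suppose that $D(f_\gamma)=0$ for every $\gamma$. Take $X_k=(-1)^kD(\rho_k)/d_k$,
with $D$ applied to each entry. Then every bracket in (\ref{schur}) vanishes, so
all the $X_k$ are zero. Thus $D$ vanishes on all minors and $\delta\Omega=0$,
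contrary to assumption. The uncorrected formula therefore fails for some
$\gamma$, which proves Theorem 4(b). \qed

\section*{Appendix: Averages over SU(2)}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The matrices
$\left(\begin{smallmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{smallmatrix}\right)$
form a real vector space, and SU(2) is its unit sphere $|\alpha|^2+|\beta|^2=1$.
So any real linear combination $R$ of SU(2) matrices is a number $|R|\ge0$ times
an SU(2) matrix, and $\Tr R^\dagger R=2|R|^2$.

The Haar measure is the uniform measure on this sphere. The eigenvalues of $U$
are $e^{\pm i\theta}$, where $\cos\theta=\mathrm{Re}\,\alpha$, and $\theta$ has
density $(1-\cos2\theta)/\pi$ on $[0,\pi]$. The mean of $U^q$ commutes with SU(2),
so it is the scalar $\overline{\cos q\theta}$. Hence, for integer $q$,
\begin{equation}\label{A1}
\overline{U^q}=
\begin{cases}1,&q=0,\\-\frac12,&q=\pm2,\\0,&\text{otherwise.}\end{cases}
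\end{equation}
Also $\overline{|\alpha|^2}=\overline{|\beta|^2}=\frac12$, and the measure is
invariant under separate changes of the phases of $\alpha$ and $\beta$. The only
products of two entries with non-zero mean are therefore
\begin{equation}\label{A2}
\overline{U_{11}U_{22}}=\tfrac12,\qquad\overline{U_{12}U_{21}}=-\tfrac12 .
\end{equation}

\end{document}
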